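\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\bb}{\mathbb}
\newcommand{\mca}{\mathcal}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Attr}{Attr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Flops and bar involutions for conical symplectic resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hikita defined a bar map on the equivariant $K$-theory of a conical symplectic resolution by exchanging the stable bases of opposite chambers. He conjectured that it is an integral involution independent of the chamber, and that its canonical basis comes from a tilting bundle. We consider an arbitrary conical symplectic resolution with isolated torus fixed points. For each generic slope we show that exactly one tilting bundle is triangular with respect to the stable bases. It remains a tilting bundle after every flop, and the resulting equivalences match the stable bases of all chambers at once. When the resolution has a transposition, we deduce the conjecture on the bar involution, with an intrinsic normalization, and reduce the conjecture on canonical bases to the positivity of one grading.
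\end{abstract}

\section{Introduction}

The canonical bases of Lusztig \cite{Lu} in the equivariant $K$-theory of Slodowy varieties are singled out by a bar involution. Bezrukavnikov--Mirkovi\'c \cite{BM} showed that they are the summands of a tilting bundle and that they govern modular representations of Lie algebras. Hikita \cite{Hi} found that Lusztig's involution can be read off from stable bases, and proposed on this ground a theory of canonical bases for general conical symplectic resolutions. He verified it for toric hyper-K\"ahler manifolds. In this paper we establish the existence of the bar involution and of the tilting bundle without using a presentation of the variety as a quotient, a Hecke action or a symplectic dual.

\subsection{The conjectures}

Let $X$ be a conical symplectic resolution of dimension $2n$, with conical action of $\bb S=\bb C^\times$. Let $H$ be a Hamiltonian torus with $X^H$ finite, and put $\bb T=H\times\bb S$. A chamber $\mf C$ and a generic slope $\sigma\in\Pic(X)_{\bb R}$ determine a stable basis $\{S^{\mf C}_p\}_{p\in X^H}$. Write $v$ for the basic character of $\bb S$. Hikita considers the $K_H(\mathrm{pt})$-linear map $\beta$ on localized $K$-theory which inverts $v$ and satisfies
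\begin{equation}\label{bar}
\beta(S^{\mf C}_p)=(-1)^n v^{-k_p}S^{-\mf C}_p ,
\end{equation}
with exponents $k_p$ computed from the symplectic dual of $X$. His Conjecture 1.1 says that $\beta$ is an involution, preserves $K_{\bb T}(X)$, and is independent of $\mf C$. His Conjecture 1.2 says that the canonical basis attached to $\beta$ consists of the summands of a tilting bundle.

\subsection{Main results}

The slope and the chamber define a height for each $H$-weight at each fixed point. We call a tilting bundle \emph{narrow} if each fixed point carries the highest term of one of its summands (Definition \ref{narrow}). This is the triangularity that a canonical basis must have.

A \emph{flop} of $X$ is a symplectic resolution $X'$ of the same cone, together with a birational map $\mca X\dashrightarrow\mca X'$ of one-parameter deformations. It induces a bijection $p\mapsto p'$ of fixed points (section \ref{flops}).

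\begin{thm}\label{A}
Let $\sigma$ be generic.
\begin{enumerate}
\item $X$ has a $\bb T$-equivariant tilting bundle $E_\sigma$ which is narrow for every chamber.
\item A tilting bundle which is narrow for one chamber has the same indecomposable summands as $E_\sigma$, up to characters of $\bb T$.
\item For every flop, $E_\sigma$ extends to $\mca X$, and the strict transform of the extension is a vector bundle on $\mca X'$. Its restriction $E'_\sigma$ to $X'$ is the narrow tilting bundle of $X'$, and $\End(E_\sigma)=\End(E'_\sigma)$.
\end{enumerate}
\end{thm}

We obtain a canonical equivalence $\Phi_\sigma:D^b_{\bb T}(X)\to D^b_{\bb T}(X')$.

\begin{thm}\label{B}
There are numbers $k_p\in\frac12\bb Z$ such that
\[
\Phi_\sigma(S^{\mf C}_p)=v^{k_p}S^{\mf C}_{p'}
\]
for all fixed points $p$ and all chambers $\mf C$. In particular, up to conjugation by $\mathrm{diag}(v^{k_p})$, the $K$-theoretic $R$-matrices do not depend on the resolution.
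\end{thm}

This is the $K$-theoretic form of \cite[Conjecture 4.8]{Hi}. To pass to the bar involution we need a \emph{transposition}: a symmetry of the deformed cone which inverts $H$ and preserves the fixed curves (Definition \ref{transp}). Cotangent bundles of flag varieties, toric hyper-K\"ahler manifolds and Nakajima varieties all have one.

\begin{thm}\label{C}
Assume that $X$ has a transposition, and take the $k_p$ of the corresponding flop.
\begin{enumerate}
\item The map \eqref{bar} is an involution, is independent of $\mf C$, and preserves $K_{\bb T}(X)$ and the $K$-theory of the central fiber.
\item Up to adding a common constant, the $k_p$ are the only exponents for which \eqref{bar} is an involution.
\item After twisting by powers of $v^{1/2}$, the indecomposable summands of $E_\sigma$ are fixed by $\beta$.
\end{enumerate}
\end{thm}

Thus the summands of $E_\sigma$ form a basis which is bar invariant and triangular. They form the canonical basis as soon as $\End(E_\sigma)$ is positively graded, and no other tilting bundle can do so (Corollary \ref{D}).

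Several things are not proved here. We do not prove this positivity, so Conjecture 1.2 is reduced but not settled, and we do not treat the elliptic conjectures. Our exponents are defined from $X$ alone. By part (2) they agree with Hikita's formula, up to a constant, whenever his conjecture holds as stated, but we do not derive that formula. Finally, the transposition is a hypothesis. We expect the hyper-K\"ahler structure of \cite{XZ,Od} to provide one for the canonical conical action. Theorems \ref{A} and \ref{B} do not need it.

\subsection{Earlier work and the method}

Tilting bundles on symplectic resolutions, and equivalences between different resolutions, are due to Kaledin \cite{Ka}, and our construction follows his use of quantization in characteristic $\ell$. That stable bases should correspond to Verma modules in positive characteristic is an idea of Bezrukavnikov and Okounkov. It was proved for Springer resolutions in \cite{SZZ}, and Losev \cite{Lo} studied the corresponding highest weight categories under hypotheses on the quantization. Flops of cohomological stable bases are treated in \cite[\S4.10]{MO}. For GIT quotients, related statements come from windows \cite{HS} and from the monodromy of vertex functions \cite{AO}.

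Our main observation is that the fiber of a splitting bundle at a fixed point has the character of a truncated Fock space. Its Newton polytope is the window in the definition of the stable basis, shrunk by the factor $1-1/\ell$. This holds for all chambers simultaneously and is unchanged by flops.

Section 2 fixes the setting. Section 3 proves the uniqueness in Theorem \ref{A}, and section 4 the existence. Section 5 deduces Theorems \ref{B} and \ref{C}.

\section{Preliminaries}

\subsection{Flops}\label{flops}

Let $\pi:X\to Y=\Spec\bb C[X]$ be a projective conical symplectic resolution whose symplectic form has weight $2$. The torus $H$ acts effectively and commutes with $\bb S$. Put $\Lambda=\bb X^*(H)$ and write $a^\mu$ for the character $\mu\in\Lambda$. As in \cite{Hi}, tangent weights at a fixed point come in pairs $w$, $v^{-2}w^{-1}$. By the Bia{\l}ynicki-Birula decomposition, $X$ is paved by affine spaces. Hence $K_{\bb T}(X)$ is free of rank $|X^H|$, restriction to fixed points is injective, and $\Pic(X)=H^2(X,\bb Z)$ is free.

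Fix an ample line bundle and let $t:\mca X\to\bb A^1$ be its twistor deformation \cite[\S2.1]{Ka}, \cite{Na1}. This is a smooth $\bb T$-equivariant family with central fiber $X$. Put $R=\bb C[\mca X]=\bigoplus_{d\ge0}R_d$ and $\mca Y=\Spec R$. The map $\mca X\to\mca Y$ is projective and is an isomorphism over $t\neq0$. We have $H^{>0}(\mca X,\mca O)=0$ and $\Pic(\mca X)=\Pic(X)$. The $\bb G_m$-torsor $P\to\mca X$ of the ample bundle has a symplectic form $d\eta$, with $\eta$ invariant under $H\times\bb G_m$.

A \emph{flop} is another $\bb T$-equivariant projective map $\mca X'\to\mca Y$ which is an isomorphism over $t\ne0$, such that $\mca X'$ is smooth over $\bb A^1$ and its central fiber $X'$ is a symplectic resolution of $Y$. Every projective symplectic resolution of $Y$ arises in this way \cite{Na2}.

Both maps are isomorphisms over $U=\mca Y\setminus Y_{\rm sing}$. The complement of $U$ has codimension at least $3$ in $\mca Y$ and at least $2$ in $\mca X$ and $\mca X'$. So line bundles, the torsor $P$ and the form $\eta$ pass to $\mca X'$. The locus $\mca X^H$ consists of one line through each $p\in X^H$. The strict transform of this line meets $X'$ in a fixed point $p'$. The tangent spaces at $p$ and $p'$ have the same $H$-weights.

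A \emph{pair} consists of vector bundles on $\mca X$ and $\mca X'$ with an isomorphism over $U$, or equivalently an isomorphism of their modules of global sections. The fibers of an equivariant pair at $p$ and $p'$ have the same $H$-weights.

\begin{lemma}\label{pairs}
If the bundles of a pair have no higher self-extensions, then their endomorphism bundle has $H^1=0$ on $U$. Hence the pair lifts along infinitesimal deformations of $(\mca X,\mca X')$, and does so equivariantly if a torus acts.
\end{lemma}

\begin{proof}
The endomorphism bundle is self-dual and the canonical bundle is trivial. By Grothendieck duality its global sections form a maximal Cohen--Macaulay $R$-module. The vanishing follows, because $\mca Y\setminus U$ has codimension at least $3$. The obstructions to lifting lie in this group and in the groups $\Ext^2$ on $\mca X$ and $\mca X'$. Taking invariants under a torus is exact.
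\end{proof}

The lemma remains true after reduction modulo a large prime and after completion of $R$.

\subsection{Heights and stable bases}

A chamber $\mf C$ splits $T_pX=N_{p,+}\oplus N_{p,-}$. We add a superscript $\mf C$ when necessary. Put $\rho_p=\frac12\wt_H\det N_{p,+}$. Let $Z_p$ be the Minkowski sum of the segments $[-\alpha/2,\alpha/2]$ over the $H$-weights $\alpha$ of $N_{p,+}$. It is independent of $\mf C$, and $\rho_p$ is its top vertex. For $\mu,\nu\in\Lambda_{\bb R}$ we write $\mu\le\nu$ if $\langle\nu-\mu,\xi\rangle\ge0$ for all $\xi\in\mf C$.

Choose an $H$-linearization of $\sigma\in\Pic(X)_{\bb R}$ and let $\sigma_p$ be its weight at $p$. We call $\sigma$ \emph{generic} if $\sigma_p-\sigma_q\in\frac12\Lambda$ happens only when every line bundle has equal $H$-weights at $p$ and $q$. We do not assume that line bundles separate fixed points.

A \emph{label} is a pair $x=(p,\lambda)$ of a fixed point and a weight. Its \emph{height} is
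\[
h(x)=\lambda-\sigma_p-\rho_p .
\]
For $F\in K_{\bb T}(X)$ let $F[x]$ be the coefficient of $a^\lambda$ in $F|_p$. In $K$-theory we adjoin square roots of the characters of $\bb T$ when convenient. We say that $F$ \emph{lies in the window at} $c\in\Lambda_{\bb R}$ if the $H$-weights of $F|_q$ lie in $c+\sigma_q+Z_q$ for every $q$. Equivalently, for every chamber, $F[x]=0$ unless $h(x)\le c$.

The stable class $S^{\mf C}_p$ is defined by three conditions \cite{Ok1}:
\begin{itemize}
\item it is supported on $\bigsqcup_{q\preceq p}\Attr_{\mf C}(q)$;
\item $S^{\mf C}_p|_p=\prod_{w\in N_{p,-}}(w^{1/2}-w^{-1/2})$;
\item it lies in the window at $-\sigma_p$.
\end{itemize}
It is a monomial times an integral class. The class $\Stab^K_{\mf C,T^{1/2},s}(p)$ of \cite[Definition 3.5]{Hi} equals $S_p^{\mf C}/\sqrt{\det T^{1/2}_p}$ for $\sigma=s-\frac12\det T^{1/2}$. Stable bases exist when $X$ has a polarization \cite{Ok2}. As in \cite{Hi}, we assume their existence on $X$ in every statement that mentions them. Their existence on $X'$ will follow.

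If $q\prec p$, an ample line bundle has different weights at $q$ and $p$. By genericity, $S_p^{\mf C}|_q$ then contains no vertex of its window. So for any second chamber $\mf C_1$, the class $S^{\mf C}_p$ has exactly one term of $\mf C_1$-height $-\sigma_p$. It sits at $p$ and equals
\begin{equation}\label{vertex}
(-v)^{j}\sqrt{\det N^{\mf C_1}_{p,+}},\qquad j=\dim\big(N^{\mf C}_{p,-}\cap N^{\mf C_1}_{p,-}\big).
\end{equation}

Let $Y^+\subset Y$ be the attracting set for $\mf C$, and put $X^+=\pi^{-1}(Y^+)=\bigsqcup_q\Attr_{\mf C}(q)$.

\begin{lemma}\label{char}
Let $F$ be supported on $X^+$ and lie in the window at $-\sigma_p$. Suppose that $F$ has no term of height $-\sigma_p$ at a point $q\neq p$, and that its term of this height at $p$ is \eqref{vertex} with $\mf C_1=\mf C$. Then $F$ is the stable class $S^{\mf C}_p$.
\end{lemma}

\begin{proof}
Write $F=\sum f_q[\mca O_{\overline{\Attr(q)}}]$ and let $q$ be maximal with $f_q\neq0$. Then $F|_q=f_q\prod_{w\in N_{q,-}}(1-w^{-1})$. Its Newton polytope contains a translate of $Z_q$, so it fills the window. Thus $f_q$ involves a single $H$-weight, and $F$ has a term of height $-\sigma_p$ at $q$. Hence $q=p$, and the three conditions follow. The same argument, applied to the difference of two such classes, gives uniqueness.
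\end{proof}

\section{Narrow tilting bundles}

\subsection{Leading terms}

Tilting bundles are $\bb T$-equivariant vector bundles which generate the derived category and have no higher self-extensions. Up to characters, their indecomposable summands form a basis of $K_{\bb T}(X)$, so there are $|X^H|$ of them.

\begin{dfn}\label{narrow}
An equivariant vector bundle $F$ has \emph{leading term} $x=(p,\lambda)$ if $\lambda$ occurs once in $F|_p$ and every other label $y$ with $F[y]\neq0$ satisfies $h(y)\le h(x)$ and $h(y)\ne h(x)$. A tilting bundle $E$ is \emph{narrow} for $\mf C$ if for every $p\in X^H$ some indecomposable summand $E_p$ has a leading term at $p$.
\end{dfn}

The $E_p$ are then all the summands up to characters. Let $E_x$ be the twist of $E_p$ by a character of $H$ whose leading term is $x=(p,\lambda)$, and write $E_x[x]=v^{e_p}$. The category $D=D^b_{\bb T}(X)$ is the homotopy category of bounded complexes of sums of the $v^mE_x$. Its $\Hom$ spaces are finite dimensional, so every object has a minimal such complex.

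Fix $\xi\in\mf C$. In this section the height of $x$ means the number $\langle h(x),\xi\rangle$.

\begin{lemma}\label{lead}
Let $G$ be a minimal complex and $c\in\bb R$. The derived fibers of $G$ contain no label of height $>c$ if and only if no $v^mE_x$ of height $>c$ occurs in $G$. In that case, for $x=(p,\lambda)$ of height $c$, the $\lambda$-weight space of the derived fiber at $p$ is $v^{e_p}$ times the graded multiplicity space of $E_x$ in $G$.

Likewise, for $F=\sum f_xE_x$ in $K$-theory with $f_x\in\bb Z[v^{\pm1/2}]$, all $F[x]$ of height $>c$ vanish if and only if all such $f_x$ vanish. In that case $F[x]=v^{e_p}f_x$ at height $c$.
\end{lemma}

\begin{proof}
Let $x=(p,\lambda)$ have height at least that of every term of $G$. Consider the functor taking the $\lambda$-weight space of the fiber at $p$. It kills each $v^mE_y$ with $y\ne x$ that occurs in $G$, and sends $v^mE_x$ to a line. It sends non-invertible maps between the $v^mE_x$ to zero. So it turns $G$ into the multiplicity space of $E_x$, with zero differential. This proves the first part, and the second is proved in the same way.
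\end{proof}

\subsection{Uniqueness}

The next argument is a form of silting reduction \cite{IY}.

\begin{prop}\label{unique}
Two tilting bundles $E$ and $F$ which are narrow for $\mf C$ have the same indecomposable summands up to characters.
\end{prop}

\begin{proof}
Let $y$ be a label of height $c$. Let $D_{<c}\subset D$ consist of the objects whose derived fibers contain only labels of height $<c$. By Lemma \ref{lead}, it is generated by the $v^mE_z$ of height $<c$, and also by the $v^mF_z$ of height $<c$. The minimal $E$-complex of $F_y$ has exactly one term of height $\geq c$, namely some $v^mE_y$ in degree $0$. Thus $F_y\cong v^mE_y$ in $\bar D=D/D_{<c}$.

Let $G$ be a minimal $E$-complex in degrees $\le k$. We claim that
\begin{enumerate}
\item[(a)] $\Hom_{\bar D}(v^mE_y,G[j])=0$ for all $m$ and all $j>k$;
\item[(b)] $\Hom_{\bar D}(v^mE_y,G[k])\ne0$ if $v^mE_y$ is a summand of $G^k$.
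\end{enumerate}
Indeed, these groups are colimits of the groups $\Hom_D(v^mE_y,\mathrm{Cone}(Q\to G)[j])$, where $Q$ runs over complexes with terms of height $<c$. A map $Q\to G$ factors through the quotient complex $Q^{\le k}$, so we may take $Q$ in degrees $\le k$. The cone then lies in degrees $\le k$, which gives (a). The identity of $v^mE_y\subset G^k$ does not factor through the differential from $G^{k-1}\oplus Q^k$, because $G$ is minimal and $v^mE_y$ is not a summand of $Q^k$. This gives (b).

Now let $G$ be the minimal $E$-complex of a summand $F_x$. Let $k$ be its top degree, and choose $y$ occurring in $G^k$. By (b), $\Hom_{\bar D}(v^mF_y,F_x[k])\ne0$ for some $m$. By (a) for the bundle $F$, we get $k\le0$. Hence $\Ext^{>0}(E,F)=0$, and by symmetry $\Ext^{>0}(F,E)=0$. So $E\oplus F$ is a tilting bundle, and it has only $|X^H|$ summands up to characters.
\end{proof}

\section{Existence}

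Fix a generic $\sigma$ and a flop. All the data above are defined over a finitely generated subring $B\subset\bb C$, which we enlarge as needed. By \cite{Ca}, $B$ embeds in $\bb Z_\ell$ for infinitely many primes $\ell$. Take such a large $\ell$ and reduce modulo $\ell$. A \emph{constant} will mean a number independent of $\ell$.

We identify the Frobenius twist $\mca X^{(1)}$ with $\mca X$. The torus $H$ acts on it through its $\ell$-th power map, so the weights of equivariant sheaves on $\mca X^{(1)}$ are regarded as elements of $\frac1\ell\Lambda$. Over a complete base, equivariance means compatible equivariance on the infinitesimal neighborhoods.

\subsection{Quantization}

We use the following result.

\begin{thm}[\cite{BK,BKTV}]\label{quant}
Let $P$ be a smooth variety in characteristic $\ell>2$ with a symplectic form $d\eta$. There is a canonical $\mca O_{P^{(1)}}[[\hbar]]$-linear sheaf of abelian categories deforming $\mathrm{QCoh}(P)$. It is functorial in $(P,\eta)$, in particular for open embeddings and for torus actions preserving $\eta$. Locally it is the category of modules over a Frobenius-constant quantization. The latter is a locally free $\mca O_{P^{(1)}}[[\hbar]]$-algebra which reduces to $\mathrm{Fr}_*\mca O_P$ modulo $\hbar$ and is Azumaya after inverting $\hbar$.
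\end{thm}

Let $N$ be an $H$-equivariant line bundle on $\mca X$. The $H\times\bb G_m$-invariant self-extensions of its pullback to $P$ are $H^i(\mca X,\mca O)^H$. So the pullback deforms to an equivariant object $N_\hbar$. The same holds on $\mca X'$, and the two deformations agree over $U$ because $H^1(U,\mca O)=0$. Put
\[
\mf A^N=\mca End(N_\hbar)^{\bb G_m},\qquad \mf M^N=\mca Hom(\mca O_\hbar,N_\hbar)^{\bb G_m}.
\]
Then $\mf A^N$ is a locally free algebra on $\mca X^{(1)}$ deforming $\mathrm{Fr}_*\mca O_{\mca X}$, so it has no higher cohomology. The bimodule $\mf M^N$ is invertible. By Grothendieck's existence theorem these are pairs over $R^{(1)}[[\hbar]]$.

Let $\bb F$ be an algebraic closure of $\bb F_\ell((\hbar))$. A hat will denote the flat base change from $R^{(1)}[[\hbar]]$ to $\widehat R=\prod_dR_d\otimes\bb F$. Set
\[
\varphi_p=\prod_{\alpha}\ \sum_{j=-(\ell-1)/2}^{(\ell-1)/2}a^{j\alpha/\ell},
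\]
where $\alpha$ runs over the $H$-weights of $N_{p,+}$.

\begin{lemma}
We have $\widehat{\mf A}^N=\prod_{i\in\bb Z/\ell}\mca A^N_i$, where each block $\mca A_i^N$ is an Azumaya algebra of degree $\ell^n$ whose fiber at $p$ has character $\varphi_p^2$.
\end{lemma}

\begin{proof}
Restrict $\mca End(N_\hbar)$ to a local section of $P^{(1)}\to\mca X^{(1)}$. We get a $\bb Z/\ell$-graded algebra with degree zero part $\mf A^N$. It has a unit $u$ of degree one, lifting a fiber coordinate of $P$. At a geometric point with $\hbar\ne0$ it is $\End(W)$ with $\dim W=\ell^{n+1}$. The grading comes from a grading of $W$, whose pieces are permuted cyclically by $u$. So the fiber of $\mf A^N$ is a product of $\ell$ matrix algebras of size $\ell^n$.

Therefore $\widehat{\mf A}^N$ is Azumaya over its center, and conjugation by $u$ makes the center an \'etale $\bb Z/\ell$-cover of $\widehat{\mca X}$. This cover is trivial by the Artin--Schreier sequence, since $H^1(\widehat{\mca X},\mca O)=0$ and $\widehat R$ is strictly henselian.

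The fiber of $\mathrm{Fr}_*\mca O_{\mca X}$ at $p$ has character $\ell\varphi_p^2$. Near $p$ we may take $u$ to be an $H$-eigenvector, so all blocks have the same character.
\end{proof}

We match the blocks for different $N$ by means of $\mf M^N$. The next lemma splits them. Compare \cite{KT}.

\begin{lemma}
The Brauer group of $\widehat{\mca X}$ has no $\ell$-torsion.
\end{lemma}

\begin{proof}
Put $\nu=\mca O^\times/\mca O^{\times\ell}$. The $\ell$-torsion is the cokernel of $\Pic(\widehat{\mca X})\to H^1_{\text{\'et}}(\nu)$. Let $\mca Z$ be the sheaf of closed $1$-forms, $\iota:\mca Z\to\Omega^1$ the inclusion and $C$ the Cartier operator. There is an exact sequence
\[
0\to\nu\to\mca Z\xrightarrow{\iota-C}\Omega^1\to0 .
\]
Since $H^{>0}(\mca O)=0$, the sheaf of exact $1$-forms has no higher cohomology. Hence $C$ is surjective on $H^0$ and bijective on $H^1$. These groups are products of finite dimensional $\bb S$-weight spaces, and $C$ divides weights by $\ell$.

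It follows that $\iota-C$ is surjective on $H^0$: in nonzero weights one solves recursively, and in weight zero one uses Lang's theorem. It also follows that its kernel on $H^1$ lies in weight zero. Therefore $\dim_{\bb F_\ell}H^1(\nu)\le\dim_{\bb F}H^1(\mca Z)_0$.

The last space embeds in the weight zero part of $H^2_{dR}(\mca X_{\bb F})$. For large $\ell$ this has dimension $b_2(X)$, and the Chern classes of a basis of $\Pic(X)$ are independent in it. So line bundles fill $H^1(\nu)$.
\end{proof}

Write $\mca A_i^{\mca O}=\mca End(\mca E_i)$. The action of $H$ lifts to $\mca E_i$, because line bundles are rigid and extensions of a torus by $\widehat R^\times$ split. The same holds on the flop. Over $U$ the two splittings differ by a line bundle, which extends to $\widehat{\mca X}'$. After a twist they form an equivariant pair.

Let $f$ be the character of $\mca E_i|_p$. Then $ff^\vee=\varphi_p^2$. Every irreducible factor of $\varphi_p$ is a cyclotomic polynomial in a character, and so equals its dual up to a unit. By unique factorization, $f$ is a monomial times $\varphi_p$.

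Put $\mca E^N_i=\widehat{\mf M}^N\otimes_{\widehat{\mf A}^{\mca O}}\mca E_i$. This pair splits $\mca A^N_i$, so it has no higher self-extensions. Its character at $p$ is that of $\mca E_i$ multiplied by $a^{N_p/\ell}$, where $N_p$ is the weight of $N$ at $p$.

\subsection{Most blocks are good}

Choose an integral $\xi_{\mf C}$ in each chamber, and a constant $m\ge\langle\rho_p-\rho_q,\xi_{\mf C}\rangle$ for all $p,q,\mf C$. Let $\mca E=\mca E^N_i$ and $A=\End(\mca E)$. For a given chamber let $\tau_p$ be the top weight of $\mca E|_p$. Let $V_p\subset\mca E|_p$ be the sum of the weight spaces $\mu$ with $\langle\tau_p-\mu,\xi_{\mf C}\rangle\le m/\ell$.

We call $(i,N)$ \emph{good} if the following two conditions hold.
\begin{itemize}
\item[(S)] For every chamber, $A^H\to\prod_p\End(V_p)^H$ is surjective.
\item[(G)] For all fixed points $p,q$, the cone of
\[
\mca E^\vee|_p\otimes^{L}_A\mca E|_q\to R\Gamma(\mca O_p\otimes^L\mca O_q)
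\]
is acyclic in degrees $\ge-4n-3$. The same is true on the flop.
\end{itemize}
The second half of the next proof replaces the estimates of \cite[\S3]{Ka}.

\begin{lemma}\label{good}
There is a constant $d$ such that, for every $N$, at most $d$ values of $i$ are not good.
\end{lemma}

\begin{proof}
Write $\mf A=\mf A^N$ and let $\mf A_p$ be its fiber at $p$. This is a finite free $\bb F_\ell[[\hbar]]$-algebra which reduces to $\mca O_{\mca X}/\mf m_p^{[\ell]}$.

\emph{Condition (S).} Let $C_p$ be the quotient of the weight zero part of $\mf A_p$ by
\[
\sum_{\langle\chi,\xi_{\mf C}\rangle>m/\ell}\mf A_{p,-\chi}\,\mf A_{p,\chi}.
\]
Then $C_p\otimes\bb F$ is the product of the algebras $\End(V_p)^H$ over all blocks.

Let $I_p\subset\mca O_{\mca X}$ be the ideal of the fixed line through $p$. A weight zero monomial of degree $>2m$ in the transversal coordinates vanishes in $C_p/\hbar$. So $C_p/\hbar$ is a quotient of $\Gamma(\mca O_{\mca X}/I_p^{2m+1})^H$. The cokernel of
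\[
R\to\bigoplus_p\Gamma(\mca O_{\mca X}/I_p^{2m+1})
\]
is finitely generated over the polynomial ring in $t$. It vanishes for $t\ne0$, where $\mca X$ is affine. So its dimension is bounded by a constant. By Nakayama's lemma, the same constant bounds the corank over $\bb F$ of $\Gamma(\mf A)^H\to\bigoplus_pC_p$. Each block violating (S) for $\mf C$ contributes at least one to this corank.

\emph{Condition (G).} Let $K$ be the cone of
\[
\mf A_p\otimes^L_{\Gamma(\mf A)}\mf A_q\to R\Gamma(\mf A_p\otimes^L_{\mf A}\mf A_q).
\]
Then $K\otimes\bb F$ is the sum over all blocks of $\ell^{2n}$ copies of the cone in (G). It suffices to bound the cohomology of $K/\hbar$ in degrees $\ge-4n-3$ by a constant times $\ell^{2n}$.

Let $\mca K$ be the cone of $\mca O\boxtimes^L_R\mca O\to\mca O_\Delta$ on $\mca X\times\mca X$. Then $K/\hbar$ is the derived restriction of $\mca K$ to the Frobenius neighborhood of $(p,q)$. Only finitely many cohomology sheaves $\mca G$ of $\mca K$ matter. They are defined over $B$ and are supported on $X\times_YX$, which has dimension $2n$ by semismallness \cite{Ka2}.

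Choose local coordinates $z_1,\dots,z_{4n+2}$ at $(p,q)$ such that the first $2n$ cut out at most this point on $X\times_YX$. The Koszul complex of $\mca G$ for $z_1^\ell,\dots,z_{2n}^\ell$ is an $\ell^{2n}$-fold extension of its Koszul complex for $z_1,\dots,z_{2n}$, whose total homology has constant length. Each further $z_j^\ell$ at most doubles the total length. This is the required bound.
\end{proof}

\subsection{Return to characteristic zero}

Let $W$ be the ring of Witt vectors of $\bb F$. By Lemma \ref{pairs} and Grothendieck's existence theorem, each pair $\mca E^N_i$ lifts equivariantly over $\prod_dR_d\otimes W$. Choose an embedding $W\to\bb C$ extending $B\subset\bb C$. We get a pair over the completion of the complex algebra $R$. The characters at fixed points are unchanged. By Nakayama's lemma, the vanishing of higher self-extensions and the conditions (S) and (G) persist.

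We make this pair $\bb S$-equivariant as in \cite[Theorem 1.8]{Ka}. Since $\Ext^1$ vanishes, the Euler vector field lifts to an $H$-invariant first order operator on the bundle, and this operator extends to the flop across codimension two. Replace it by its semisimple part. The bundle decomposes according to the classes of the eigenvalues modulo $\bb Z$, and we shift the eigenvalues on each piece to make them integers. This gives an action of $\bb S$ commuting with $H$. Passing to $\bb S$-finite sections gives a pair on $\mca X$ and $\mca X'$, which we again call $\mca E^N_i$.

Put $\sigma(i,N)=\ell^{-n}\det\mca E_i+\ell^{-1}N$, a rational equivariant Picard class. Since $\varphi_p$ has mean weight zero,
\begin{equation}\label{fock}
\mathrm{ch}_H\big(\mca E^N_i|_p\big)=a^{\sigma(i,N)_p}\,\varphi_p .
\end{equation}

\begin{lemma}\label{gen}
If $(i,N)$ is good, then $\mca E=\mca E^N_i$ restricts to tilting bundles on $X$ and $X'$ with the same endomorphism algebra.
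\end{lemma}

\begin{proof}
The cone of $\mca E^\vee\boxtimes^L_A\mca E\to\mca O_\Delta$ on $\mca X\times\mca X$ is bounded above and equivariant. The support of its top cohomology sheaf contains a fixed point $(p,q)$. By (G), the cone lies in degrees $<-4n-3$. Since $\mca X\times\mca X$ is smooth of dimension $4n+2$, it follows that $\mca O_\Delta$ is a direct summand of a finite complex of sums of $\mca E^\vee\boxtimes\mca E$. So $\mca E$ generates on $\mca X$, and likewise on $\mca X'$. Generation and vanishing pass to the fibers $t=0$. On both fibers the endomorphism algebra is $\Gamma(U,\mca End\,\mca E)/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Fix a small $\epsilon>0$. For each $i$, the classes $N\in\Pic(X)/\ell$ for which $\sigma(i,N)$ lies within $\epsilon$ of $\sigma$ modulo $\Pic(X)$ have density bounded below by a positive constant. By Lemma \ref{good}, the bad $(i,N)$ have density at most $d/\ell$. So for large $\ell$ there is a good $(i,N)$ with this property. After twisting by a line bundle we get $\mca E$ whose slope $\sigma'$ is within $\epsilon$ of $\sigma$.

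Fix a chamber. By \eqref{fock}, all weights of $\mca E|_q$ are $\le\tau_q=\sigma'_q+(1-1/\ell)\rho_q$, and $\tau_q$ occurs once. By (S) and the lifting of idempotents, $\mca E$ has an indecomposable equivariant summand $E_p$ which contains the top line at $p$ and meets no $V_q$ with $q\neq p$. All its weights lie in one coset of $\Lambda$, so a twist of it is $\bb T$-equivariant.

Let $\mu$ be a weight of $E_p|_q$, and put $\delta_q=\sigma'_q-\sigma_q-\rho_q/\ell$. Then
\[
\gamma:=h(q,\mu)-h(p,\tau_p)=(\mu-\tau_q)+(\delta_q-\delta_p).
\]
Let $\xi$ be one of finitely many integral generators of $\overline{\mf C}$. The number $\langle\gamma,\xi\rangle$ is at most $\langle\delta_q-\delta_p,\xi\rangle$, and it lies in the fixed discrete set $\frac12\bb Z-\langle\sigma_q-\sigma_p,\xi\rangle$. For small $\epsilon$ and large $\ell$ it is therefore $\le0$. Thus $\gamma\le0$.

Suppose that $\gamma=0$ and $q\ne p$. Then $\sigma_q-\sigma_p\in\frac12\Lambda$. By genericity, $\sigma_q=\sigma_p$ and $\sigma'_q=\sigma'_p$. Hence $\tau_q-\mu=(\rho_p-\rho_q)/\ell$, so $E_p$ meets $V_q$. This is a contradiction. If $\gamma=0$ and $q=p$, then $\mu=\tau_p$. So $E_p$ has a leading term at $p$.

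With Lemma \ref{gen}, this shows that the summands of $\mca E|_X$, suitably twisted, form a tilting bundle which is narrow for every chamber. The same holds on $X'$, where the $H$-weights are the same. This proves (1) and (3), since Proposition \ref{unique} shows that the result is independent of all choices. That proposition also gives (2).
\end{proof}

\section{Flops and bar involutions}

\subsection{Stable bases under flops}

\begin{proof}[Proof of Theorem \ref{B}]
The equivalence $\Phi_\sigma$ sends each summand $E_x$ to $E'_x$. It is linear over $\bb C[Y]$, so it preserves the property of being supported over $Y^+$.

Fix a chamber $\mf C_1$ and apply Lemma \ref{lead} on both sides. For every $\xi\in\mf C_1$, the map $\Phi_\sigma$ preserves upper bounds on heights. It multiplies a coefficient at $p$ that attains the bound by $v^{e_{p'}-e_p}$. As $\mf C_1$ is arbitrary, $\Phi_\sigma$ preserves every window.

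So $\Phi_\sigma(S^{\mf C}_p)$ is supported on $X'^+$ and lies in the window at $-\sigma_p$. For each chamber it has exactly one term of extreme height, which is a monomial at $p'$. By Lemma \ref{char}, the stable class $S^{\mf C}_{p'}$ exists and $\Phi_\sigma(S_p^{\mf C})=v^{k_p}S^{\mf C}_{p'}$ for some $k_p$.

Now compare the extreme terms \eqref{vertex} for $\mf C_1$. The number $j$ is the same on $X$ and $X'$, so
\begin{equation}\label{kp}
k_p=e_{p'}-e_p+\tfrac12\left(\wt_{\bb S}\det N^{\mf C_1}_{p,+}-\wt_{\bb S}\det N^{\mf C_1}_{p',+}\right).
\end{equation}
The right side is computed from $\mf C_1$ alone. Hence $k_p$ does not depend on $\mf C$.
\end{proof}

\subsection{The bar involution}

\begin{dfn}\label{transp}
A \emph{transposition} is a $\bb C$-linear or antilinear ring automorphism $\varpi$ of $R$ such that $\varpi(t)\in\bb C^\times t$, the weight $a^\mu v^d$ is sent to $a^{-\mu}v^d$, and each irreducible component of $\mca Y^H$ is preserved.
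\end{dfn}

For $T^*(G/P)$ one takes the negative of a Chevalley involution, which fixes the Cartan subalgebra pointwise. For a toric hyper-K\"ahler manifold one exchanges $x_i$ and $y_i$. For a Nakajima variety one replaces each arrow by the transpose of the opposite arrow. This preserves the $H$-graded dimension vector, which determines the fixed point.

\begin{proof}[Proof of Theorem \ref{C}]
The pullback of $\mca X\to\mca Y$ along $\varpi$ is a flop. We get an isomorphism of schemes $\varpi:X\to X'$ which sends $p$ to $p'$, negates $H$-weights and preserves $\bb S$-weights. Define
\[
\beta(F)=\big(\varpi^*\Phi_\sigma F\big)^\vee .
\]
This map is $K_H(\mathrm{pt})$-linear and inverts $v$. It preserves $K_{\bb T}(X)$ and classes supported on the central fiber, and its definition involves no chamber.

(1) The class $\varpi^*S^{\mf C}_{p'}$ satisfies the axioms for the chamber $-\mf C$ and the slope $-\sigma$. Dualizing preserves the support, restores the slope, and multiplies the restriction to $p$ by $(-1)^n$. So Theorem \ref{B} gives \eqref{bar} for every $\mf C$. Applying it to $\mf C$ and $-\mf C$ gives $\beta^2=1$.

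(2) Suppose that exponents $k'_p$ define an involution $\beta'$ for one chamber $\mf C$. Then $\beta'$ satisfies the same formula for $-\mf C$. So the linear map $\beta\beta'$ multiplies both $S^{\mf C}_p$ and $S^{-\mf C}_p$ by $v^{k_p'-k_p}$.

Let $\Sigma\subset X^H$ be a nonempty level set of $k'_p-k_p$, and let $\Pi$ be the projector onto the corresponding eigenspace. In the fixed point basis $\Pi$ is both upper and lower triangular. So it is multiplication by the indicator function of $\Sigma$. It preserves the classes supported on $X^+$, because the $S^{\mf C}_p$ form a basis of them. The same holds for the repelling set $X^-$.

Assume that $\Sigma\ne X^H$. The central fiber is connected and projective, so it contains an irreducible $\bb T$-invariant curve $\Gamma$ joining some $p\in\Sigma$ to a fixed point outside $\Sigma$. Then $\chi(\Pi\mca O_\Gamma)$ is the character of the local ring of $\Gamma$ at $p$, which has a pole.

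On the other hand, $\Pi\mca O_\Gamma$ is supported on $X^+$. So the denominator of $\chi(\Pi\mca O_\Gamma)$ divides a product of factors $1-a^\mu v^d$, taken over generators of $\bb C[Y^+]$. Here $d>0$, and the numbers $\langle\mu,\xi\rangle$ for $\xi\in\mf C$ are nonzero and of one sign. Using $X^-$ gives a second such product with the opposite sign. The two products are coprime, so there is no pole. This contradiction shows that $\Sigma=X^H$.

(3) The bundles $(\varpi^*E'_p)^\vee$ form a tilting bundle. At every fixed point they have the same $H$-weights as the $E_p$. By Proposition \ref{unique}, $(\varpi^*E'_p)^\vee\cong v^{j_p}E_p$ for some integers $j_p$. Then $v^{j_p/2}E_p$ is fixed by $\beta$.
\end{proof}

To compare with \cite[\S3.3]{Hi}, put $\mca S_{\mf C}(p)=(-1)^nv^{a_p}\Stab^K_{\mf C,T^{1/2},s}(p)$, where
\[
2a_p=\wt_{\bb S}\det T^{1/2}_p-k_p-n .
\]
Then \eqref{bar} becomes Hikita's rule $\beta(\mca S_{\mf C}(p))=(-v)^n\mca S_{-\mf C}(p)$.

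\begin{exa}
Let $X=T^*\bb P^1$ and $0<\sigma<1$. Then $E_\sigma=\mca O\oplus\mca O(1)$. At the fixed points, $\mca O(1)$ has $\bb S$-weight $1$ on $X$ and $-1$ on the flop. Formula \eqref{kp} gives $k_p=-1$ at both points. For the polarization of \cite[\S5.3]{Hi} we have $s=\sigma+1$ and $\wt_{\bb S}\det T_p^{1/2}=0$. So $a_p=0=\lfloor s\rfloor-1$, which is the value given there.
\end{exa}

\subsection{Canonical bases}

Recall that the signed canonical basis is the set of bar invariant classes $F$ with $(F||F)=1+(\text{negative powers of }v)$, for the pairing of \cite[\S1.1]{Hi}. Normalize the summands $E_p$ as in Theorem \ref{C}(3). We say that $\End(\bigoplus_pE_p)$ is \emph{positively graded} if it has no elements of negative degree and its degree zero part is spanned by the identities of the $E_p$.

\begin{cor}\label{D}
\begin{enumerate}
\item Suppose that $X$ has a transposition and that $\End(\bigoplus_pE_p)$ is positively graded. Then the signed canonical basis consists exactly of the classes $\pm a^\lambda E_p$.
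\item For any $X$, if Conjectures 3.22 and 3.38 of \cite{Hi} hold, then the tilting bundle which they predict is $E_\sigma$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) As in the proof of \cite[Corollary 3.39]{Hi}, bar invariance and the vanishing of higher extensions show that $(E_p||E_q)$ is the character of $\Hom(E_p,E_q)^\vee$. So it equals $\delta_{p,q}$ plus negative powers of $v$. Let $F=\sum f_pE_p$ be bar invariant. Each $f_p$ is symmetric in $v$. If $v^d$ is the highest power occurring in the $f_p$, then $(F||F)$ has a nonzero term in degree $2d$. The norm condition forces $d=0$ and $\sum_pf_p(a)f_p(a^{-1})=1$. Hence $F=\pm a^\lambda E_p$.

(2) By \cite[Proposition 3.21]{Hi}, each canonical basis element is a standard class plus standard classes of lower height. If it is the class of a vector bundle, that bundle has a leading term at the corresponding fixed point, by \eqref{vertex}. So the predicted tilting bundle is narrow, and Theorem \ref{A}(2) applies.
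\end{proof}

By section 4, $E_\sigma$ is lifted from a splitting bundle of a quantization in characteristic $\ell$. Part (2) therefore shows that, whenever the canonical basis comes from a tilting bundle, it has a modular origin of the kind anticipated in \cite[Remark 3.46]{Hi}.

\end{document}
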